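# An exact formula for the Lyapunov spectrum of shell model turbulence with random couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the whole Lyapunov spectrum of a forced, viscous shell model with energy-conserving random couplings. The shell of wavenumber $k$ has $Mk^d$ modes, and $M\to\infty$. First, we prove that the spectrum is given by a concave maximization problem with one variable per shell. We then deduce its behavior at large Reynolds number $R$, with no hypothesis on the Lyapunov vectors. For $d=0$ the exponents form two geometric sequences of ratio $2^{2/3}$, as predicted by Yamada and Ohkitani. For $d=3$, the mode counting of Navier-Stokes turbulence, the density of exponents near zero is bounded above and below by multiples of $R^{7/4}$. It is thus regular at null exponent, but it does *not* follow the predicted law $\lambda^{7/2}$. The two behaviors are separated by $d=2/3$.

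PACS numbers: 47.27.Jv, 05.45.+b

---

We examine the Lyapunov spectrum of a shell model in which each shell holds many randomly coupled modes. Fix $0\le d\le3$. The shell $k_n=2^n$ $(n=0,\dots,N)$ carries a velocity $u_n\in\mathbb R^{M_n}$, where $M_n=\lceil Mm_n\rceil$ and $m_n=k_n^d$. The equations of motion, in the Stratonovich sense, are

$$du=\sum_{n<N}\frac{\sqrt{w_n}}{M}\sum_{a,b\le M_n}\ \sum_{s\le M_{n+1}}V_{nabs}(u)\circ dW_{nabs}-\nu k^2u\,dt+dB.\tag{1}$$

Here $k^2$ multiplies shell $n$ by $k_n^2$. The $W_{nabs}$ are independent Brownian motions, and the force $B$ is a further standard Brownian motion in shell $0$. Write $v=u_n$ and $p=u_{n+1}$, and let $e_a$ and $f_s$ be the unit vectors of these two shells. Then

$$V_{nabs}=2v_bp_s\,e_a-v_ap_s\,e_b-v_av_b\,f_s,\qquad w_n=\frac{\theta_nk_n^2}{m_{n+1}},\qquad\theta_n=k_n^{-2/3}.\tag{2}$$

Every triad conserves energy. Its coefficients have the ratio $1:-\frac12:-\frac12$ of the standard Gledzer-Ohkitani-Yamada (GOY) model, although two of its legs now lie in one shell. This is a shell version of the Markovian random coupling model [1,2], with the Kolmogorov time as the triad relaxation time $\theta_n$. For other shell models with many modes per shell, see [3].

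For the GOY model, Yamada and Ohkitani [4] assumed that each inertial shell supports two localized Lyapunov vectors, with exponents of order $\pm k_n^{2/3}$. They obtained a geometric spectrum, whose positive half agreed well with their computations. Its density $P(\lambda)$ diverges at $\lambda=0$, a possibility raised by Ruelle [5]. For Navier-Stokes turbulence the same reasoning gave them $P(\lambda)\sim\lambda^{7/2}$, and they conjectured that $P$ is regular at zero. Later simulations found a finite density there [6].

Intermittency corrections have been proposed for the largest exponent [7], and geometric branches of eigenvalues have been found at the static GOY solution [8]. Rigorous work gives logarithmic bounds on the attractor dimension of the Sabra model, which are sharp for suitable forces [9]. Complete spectra are known for isotropic random matrix products [10], and have been derived by the cavity method for random neural networks [11]. To our knowledge, none has been proved for a chaotic energy cascade.

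In this Letter we do so for (1). For each $M$, take any ergodic stationary measure, with exponents $\lambda_1\ge\lambda_2\ge\cdots$. We prove that

$$\mathcal N(\lambda)=\lim_{M\to\infty}M^{-1}\#\{i:\lambda_i>\lambda\}$$

exists and is given by the exact formula (13). From it we obtain matching bounds (17) on $P=-\mathcal N'$ at large $R=1/\nu$. For $d=0$ we prove the law of [4], in the forms (21) and (22). For $d=3$ we prove regularity at zero and disprove the exponent $7/2$, in (24). These are theorems about the model (1). The corresponding questions for the deterministic GOY and Navier-Stokes equations remain open.

We put $q=2^{2/3}$, $\gamma_n=k_n^{2/3}=q^n$ and $\Gamma_n=m_n\gamma_n$. Up to Eq. (13), $\nu$ and $N\ge1$ are fixed, and constants may depend on them but not on $M$.

We begin with the shell energies $E_n=|u_n|^2/M$. The Jacobian of a triad is

$$DV=p_s(2e_ae_b^T-e_be_a^T)+v_b(2e_af_s^T-f_se_a^T)-v_a(e_bf_s^T+f_se_b^T).\tag{3}$$

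The triads joining shells $n$ and $n+1$ therefore give an Itô drift equal to $w_n/(2M^2)$ times

$$\sum_{a,b,s}DV\,V=\big[(5-4M_n)|p|^2-M_{n+1}|v|^2\big]v-(M_n+1)|v|^2p.\tag{4}$$

The total $|E|=\sum E_n$ has drift at most $1-2\nu|E|$ and quadratic variation rate at most $4|E|/M$. Hence solutions are global, stationary measures exist, and all stationary moments of $E$ are bounded uniformly in $M$. By (4) and Itô's formula,

$$\dot E_n=\Pi_{n-1}-\Pi_n-2\nu k_n^2E_n,\qquad\Pi_n=\gamma_n^2E_n(E_n-2^{-d}E_{n+1}),\tag{5}$$

with $\Pi_{-1}=1$ and $\Pi_N=0$, up to a drift and a quadratic variation bounded by $1/M$ times a polynomial in $E$. Every limit of the stationary laws of $E$ is thus invariant under (5).

There is only one such law. Let $\varepsilon_n=E_n/m_n$ and $\delta=\max_{n\le l}(\varepsilon_l-\varepsilon_n)$. If $\delta>0$ is attained at $n<l$, then $\varepsilon_n$ is a local minimum and $\varepsilon_l$ a local maximum. The fluxes cannot lower the first or raise the second, so $\dot\delta\le-2\nu\delta$. The convex set $\{\delta=0\}$ is therefore invariant and carries every invariant law.

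On this set the Jacobian of (5) has nonnegative off-diagonal entries and column sums $-2\nu k_n^2$. The flow contracts the $\ell^1$ distance and has a unique fixed point $E^*$. Consequently the stationary mean of $|E-E^*|$ tends to zero. All $E_n^*$ are positive: $E_n^*=0$ would give $\Pi_{n-1}=0$, then $E^*_{n-1}=0$, and eventually $\Pi_{-1}=0$.

We next follow volumes in all shell-weighted metrics at once. Let the columns of $X(t)$ be $r$ independent solutions of the linearized equations. For $y\in\mathbb R^{N+1}$, let $e^y$ multiply shell $n$ by $e^{y_n}$, and put

$$U(t,y)=\frac1{2M}\log\det(X^Te^{2y}X).\tag{6}$$

The coefficients have finite moments, so Oseledets' theorem applies. The ratio $U(t,0)/t$ converges almost surely. Its largest limit, over initial frames of coordinate vectors, is $S_r=(\lambda_1+\dots+\lambda_r)/M$.

Let $\mathsf P$ be the orthogonal projector onto the range of $e^yX$, and let $\mathsf Q=1-\mathsf P$. Define the filling $\rho_n\in[0,1]$ by letting $M_n\rho_n$ be the trace of the $n$th diagonal block of $\mathsf P$. Then $\sum M_n\rho_n=r$ and $\partial U/\partial y_n=M_n\rho_n/M$. Since $\|\partial\mathsf P/\partial y_l\|\le1$, the second derivatives of $U$ are bounded uniformly in $M$ and $X$.

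Write the Itô equation for $e^yX$ with drift matrix $\mathsf A$ and noise matrices $G$. In the Hilbert-Schmidt norm,

$$M\,dU=\operatorname{tr}(\mathsf{PA})\,dt+\frac12\sum_G\big[\|\mathsf QG\mathsf P\|^2-\operatorname{tr}(\mathsf PG\mathsf PG)\big]dt+\sum_G\operatorname{tr}(\mathsf PG)\,dW.\tag{7}$$

Put $g=g_n=e^{2(y_{n+1}-y_n)}$, $\rho=\rho_n$ and $\rho'=\rho_{n+1}$. To leading order, the three terms of (3) contribute to the middle sum $w_nM$ times, respectively,

$$\begin{aligned}&E_{n+1}m_n^2\,[5\rho(1-\rho)+4\rho^2],\\&E_nm_nm_{n+1}\,[4g^{-1}\rho'(1-\rho)+g\rho(1-\rho')+4\rho\rho'],\\&E_nm_nm_{n+1}\,[g^{-1}\rho'(1-\rho)+g\rho(1-\rho')-2\rho\rho'].\end{aligned}$$

These come from products of two block traces. For bounded $y$, all other contributions are $O(|E|)$. Within one term of (3) they contain sums such as $\sum\mathsf P_{ab}^2$ or $\sum\mathsf P_{ab}\mathsf Q_{ab}$, which are $O(M)$. In a product of two different terms, two indices are contracted with $v$ or $p$, and only one free index remains.

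By (4), $\mathsf A$ is a scalar on each shell plus a matrix of rank at most $N+1$ and norm $O(|E|)$. The same triads thus add to $\operatorname{tr}(\mathsf{PA})$ the amount

$$-\tfrac12w_nM\big[4m_n^2E_{n+1}\rho+m_nm_{n+1}E_n(\rho+\rho')\big]+O(|E|).$$

Collecting terms, we find that the drift of $U$ is

$$\begin{aligned}F(\rho,y)=\sum_{n<N}\Big\{&4K_n\rho_n(1-\rho_n)+2J_n(5g_n^{-1}-1)\rho_{n+1}(1-\rho_n)\\&+2J_n(2g_n-1)\rho_n(1-\rho_{n+1})\Big\}-\nu\sum_nm_nk_n^2\rho_n,\end{aligned}\tag{8}$$

where

$$J_n=\tfrac14m_n\gamma_n^2E_n^*,\qquad K_n=2^{-d-3}m_n\gamma_n^2E_{n+1}^*.$$

The error is $O(|E-E^*|+(1+|E|)/M)$. Since $\|\mathsf P\|^2=O(M)$, the martingale part of $U$ has quadratic variation rate $O(|E|/M^2)$. Both bounds are uniform in $X$ and in bounded $y$.

Thus $U$ nearly obeys a Hamilton-Jacobi equation. Such equations for log-determinants of matrix Brownian motions appear in [12]. We extract the growth rate with test functions, in the spirit of viscosity solutions [13].

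Let $r/M\to\kappa$, and let $\phi(y)$ have a Lipschitz gradient. Suppose that, for one choice of sign and all large $M$, the function $f=\pm(U-\phi)$ attains its global maximum in a cube independent of $M$ and $X$. Let $\mathcal B$ be a larger concentric cube. We claim that *every limit point of $S_r$ lies between the minimum and the maximum of $F$ on*

$$\Big\{(\rho,y)\in[0,1]^{N+1}\times\mathcal B:\ \sum m_n\rho_n=\kappa,\quad m_n\rho_n=\partial_n\phi(y)\ \text{for all }n\Big\}.\tag{9}$$

To see this, apply Itô's formula to $M^{-1}\log\int_{\mathcal B}e^{Mf}dy$, which differs from $\pm U(t,0)$ by a bounded amount. Its drift is the average of the drift of $f$ under the probability density proportional to $e^{Mf}$, plus a correction $O(|E|/M)$.

The gradient of $f$ is uniformly Lipschitz. Hence $|\nabla f|^2\le C(\max f-f)$ and $\int_{\mathcal B}e^{M(f-\max f)}dy\ge cM^{-(N+1)/2}$. For each $\eta>0$, the set $|\nabla f|>\eta$ therefore has probability at most $CM^{(N+1)/2}e^{-M\eta^2/C}$, uniformly in $X$. By compactness, the average concentrates on (9). We now divide by $t$ and let $t\to\infty$. The martingale drops out, and the error terms are replaced by their stationary means, which vanish as $M\to\infty$. This proves the claim.

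We introduce the spin variables $z_n=2\rho_n-1$ and $x_n=\sqrt{1-z_n^2}$, as is customary for exclusion processes [14], and define

$$\mathcal F_\lambda(z)=\sum_{n<N}\Big\{K_nx_n^2+J_n\big(\sqrt{10}\,x_nx_{n+1}+z_nz_{n+1}-1\big)\Big\}-\sum_nb_n(1+z_n),\tag{10}$$

where $b_n=\frac12m_n(\lambda+\nu k_n^2)$. The arithmetic-geometric mean inequality gives $F(\rho,y)\ge\mathcal F_0(z)$ for every $y$.

For an upper bound on $S_r$, put $\eta_n=(2/5)^{n/2}e^{2y_n}$, fix a small $\delta>0$, and choose $\phi$ with

$$\partial_n\phi=\frac{m_n}2\Big[1+(1+\delta)\frac{\eta_n^2-1}{\eta_n^2+1}\Big].$$

Since $0\le\partial_nU\le m_n+1/M$, the maximum of $U-\phi$ lies in a fixed cube. On (9) we have $z_n=(1+\delta)(\eta_n^2-1)/(\eta_n^2+1)$, and $|z_n|\le1$ forces $\eta_n^{\pm1}=O(\delta^{-1/2})$. The numbers $(1-z_n)\eta_n$ and $(1+z_n)/\eta_n$ then differ by $O(\sqrt\delta)$, and their geometric mean is $x_n$. Substituting $g_n=\sqrt{5/2}\,\eta_{n+1}/\eta_n$ into (8) gives $F=\mathcal F_0(z)+O(\sqrt\delta)$ on (9).

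For a lower bound, take any $\rho^0\in(0,1)^{N+1}$ with $\sum m_n\rho_n^0=\kappa$, and choose

$$\phi=\sum_nm_n\big[\rho_n^0y_n-(|y_n|-L)_+^2\big].$$

The minimum of $U-\phi$ lies in the cube $|y_n|\le L+1$. Consider a point of (9). If all $|y_n|\le L$, then $\rho=\rho^0$ and $F\ge\mathcal F_0(z^0)$.

Otherwise, the constraint on $\sum m_n\rho_n$ requires both a shell with $y_n<-L$ and a shell with $y_n>L$. Take a closest such pair. On the way from the first to the second there is a step $n\to l=n\pm1$ with $y_l-y_n\ge2L/N$, $\rho_n\ge\rho_n^0$ and $\rho_l\le\rho_l^0$. The term of (8) proportional to $e^{2(y_l-y_n)}\rho_n(1-\rho_l)$ is then at least $ce^{4L/N}$. The remaining terms are bounded below independently of $L$. For large $L$ we again have $F\ge\mathcal F_0(z^0)$.

Letting $\delta\to0$ and optimizing over $\rho^0$, we obtain, for $0<\kappa<\sum m_n$,

$$\lim_{M\to\infty}S_r=S(\kappa):=\max\Big\{\mathcal F_0(z):\ z\in[-1,1]^{N+1},\ \tfrac12\sum m_n(1+z_n)=\kappa\Big\}.\tag{11}$$

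The upper bound holds at the endpoints as well. Maximizing $S_r-\lambda r/M$ over $r$ shows that $M^{-1}\sum_i(\lambda_i-\lambda)_+$ converges to $\Phi(\lambda)=\max_z\mathcal F_\lambda(z)$.

The function $\mathcal F_\lambda$ is concave. Indeed, minus the second variation of $\sqrt{10}\,xx'+zz'$ in the direction $(\xi,\xi')$ equals $\sqrt{10}(\sigma^2+\sigma'^2-2h\sigma\sigma')$, where

$$\sigma=\xi\sqrt{x'/x^3},\qquad\sigma'=\xi'\sqrt{x/x'^3},\qquad h=zz'+xx'/\sqrt{10}.$$

The Cauchy-Schwarz inequality gives $1-h^2\ge\frac9{10}\max(x^2,x'^2)$. Moreover, the form $\sigma^2+\sigma'^2-2h\sigma\sigma'$ lies between $(1-h^2)\max(\sigma^2,\sigma'^2)$ and $2(\sigma^2+\sigma'^2)$. For neighboring shells write $J_{nl}=J_{\min(n,l)}$, and put $T_n=\sum_lJ_{nl}$ and $K_N=0$. The matrix $\mathcal H=-\nabla^2\mathcal F_\lambda$ then satisfies, with absolute constants,

$$c\operatorname{diag}\Big[K_n+\sum_lJ_{nl}(x_l/x_n)^3\Big]\le\mathcal H\le C\operatorname{diag}\big[(K_n+T_n)x_n^{-3}\big].\tag{12}$$

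At a maximizer, either all $x_n$ are positive or all vanish. For if $x_n=0$ next to $x_l>0$, moving $z_n$ inward by $\delta$ gains an amount of order $\sqrt\delta$.

The maximizer $z(\lambda)$ is unique. The $K_n$ give strict concavity in $z_0,\dots,z_{N-1}$. If $x_{N-1}>0$, the last bond gives it in $z_N$. If $x_{N-1}=0$, the convex set of maximizers contains only corners and is a single point. Hence $\Phi$ is differentiable. Derivatives of convex functions converge wherever the limit is differentiable, and we conclude that, for every $\lambda$,

$$\boxed{\ \mathcal N(\lambda)=\frac12\sum_{n=0}^Nm_n\,[1+z_n(\lambda)].\ }\tag{13}$$

The Lyapunov spectrum is thus the magnetization curve of the classical spin chain (10).

We turn to large Reynolds numbers. Let $n_*=\lceil\frac34\log_2R\rceil$ be the first shell with $\nu\gamma_n^2\ge1$, and let $n_\lambda$ be the first shell with $\gamma_n\ge|\lambda|$. We assume

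$$R\ge R_0,\qquad N\ge n_*+C_0,\qquad|\lambda|\le c_0R^{1/2},$$

with $R_0,C_0$ large and $c_0\le1$ small. From here on all constants depend only on $d$, and $\asymp$ denotes a ratio bounded between two positive constants.

Put $Y_n=\gamma_nE_n^*$ and $\alpha=2^{-d}/q$, so that $1/13<\alpha<0.63$. At the fixed point,

$$\Pi_n=Y_n(Y_n-\alpha Y_{n+1})\quad(n<N),\qquad\Pi_{n-1}-\Pi_n=2\nu\gamma_n^2Y_n.$$

Hence $0\le\Pi_n\le1$, $Y_N\le\frac12$, and

$$Y_n=\tfrac12\Big[\alpha Y_{n+1}+\sqrt{\alpha^2Y_{n+1}^2+4\Pi_n}\Big]\le\alpha Y_{n+1}+1.$$

It follows that $Y_n\le3$ and $1-\Pi_n\le C\nu\gamma_n^2$. The recursion is a contraction in $Y_{n+1}$, so we obtain the Kolmogorov spectrum

$$k_n^{2/3}E_n^*=Y_n\to Y_\infty=(1-\alpha)^{-1/2}\qquad(n_*-n\to\infty).\tag{14}$$

The same equations give $Y_n^2\le(6+2\nu\gamma_{n+1}^2)Y_{n+1}$. This keeps $Y_n$ bounded below up to any fixed distance beyond $n_*$. Therefore $J_n=\frac14\Gamma_nY_n$ and $K_n=\frac\alpha8\Gamma_nY_{n+1}$ $(n<N)$ are $O(\Gamma_n)$ everywhere, and are $\asymp\Gamma_n$ in that range.

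The state of shell $n$ is governed by

$$\omega_n=|\lambda|/\gamma_n+\nu\gamma_n^2.$$

Let $I=\{n:\omega_n\le\epsilon\}$, where the small constant $\epsilon$ is chosen below. For small $c_0$ and large $R_0$, this is a nonempty interval with ends $n_\lambda+O(1)$ and $n_*+O(1)$. The following four properties take the place of the hypotheses of [4].

1. All $x_n$ are positive, and $x_n\ge c$ for $n\in I$.

2. $|z_n|\le C\omega_n$. Inertial shells faster than $|\lambda|$ are half filled.

3. If $\omega_n\ge C_1$, then $z_n$ has the sign of $-b_n$, and $x_n\le C/\omega_n$. Slow shells and viscous shells are nearly empty or nearly full.

4. $\mathcal H\ge c\operatorname{diag}[\Gamma_n(1+\omega_n)^3]$.

To prove property 1, choose $\epsilon$ so small that the following holds for every $n\in I$. The three shells $l=n,n+1,n+2$ have $|b_l|\le T_l/20$, and the two bonds between them have $J_l\ge\frac14\sqrt{T_lT_{l+1}}$. This is possible by (14), since $(1+\alpha)(1+1/\alpha)<16$. Write $\chi_l=x_l\sqrt{T_l}$.

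Suppose the maximizer were a corner. Set $\chi=\delta(1,\sqrt2,1)$ on three such shells, keeping the signs of the $z_l$. The terms $x_lx_{l+1}$ gain at least $\sqrt5\,\delta^2$, while the other terms lose at most $2.1\,\delta^2+O(\delta^4)$. This is a contradiction. The maximizer is therefore interior and satisfies

$$\sqrt{10}\,\frac{z_n}{x_n}\sum_lJ_{nl}x_l+2K_nz_n=\sum_lJ_{nl}z_l-b_n.\tag{15}$$

On the three shells this implies

$$\sqrt{10}\,|z_l|\sum_{l'}\chi_{l'}\le4.2\,\chi_l,\tag{16}$$

where $l'$ runs over the neighbors of $l$ among the three. Combining the three inequalities gives $20\min z_l^2\le4.2^2$, so one of the shells has $x_l\ge\frac13$. At most two further uses of (16) give $x_n\ge c$.

For property 2, put $t_n=|z_n|/x_n$ and let $\mu$ be the maximum of $t_n/\omega_n$ on $I$. If it is attained next to a shell outside $I$, then $\omega_n\ge\epsilon/q^2$ there, and $\mu\le C$ by property 1. Otherwise (15) gives

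$$t_n\le10^{-1/2}\max_{l=n\pm1}t_l+C\omega_n.$$

Since $\omega_l\le q^2\omega_n$ and $q^2<\sqrt{10}$, we again have $\mu\le C$. Outside $I$ the property is trivial.

For properties 3 and 4, note that $\nu\lambda^2\le1$, so one of the two terms of $\omega_n$ is at most $1$. Hence $|b_n|\ge\frac12\Gamma_n(\omega_n-2)$. If $\omega_n\ge C_1$ with $C_1$ large, (15) fixes the sign of $z_n$ and gives $J_{nl}x_l/x_n\ge c\Gamma_n\omega_n$ for some neighbor $l$. Since $J_{nl}\le C\Gamma_n$, this yields property 3 and also $J_{nl}(x_l/x_n)^3\ge c\Gamma_n\omega_n^3$. If $\omega_n<C_1$, then $n\le n_*+C$, so $n<N$ by the choice of $C_0$, and $K_n\ge c\Gamma_n$. Property 4 now follows from (12).

By the implicit function theorem $z(\lambda)$ is smooth, with $\mathcal Hz'=-m/2$, where $m=(m_n)$. Thus

$$P(\lambda)=\tfrac14m^T\mathcal H^{-1}m=z'^T\mathcal Hz'.$$

Combining (12) with properties 1 and 4, we find

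$$c\sum_{n\in I}\frac{m_n}{\gamma_n}\le P(\lambda)\le C\sum_n\frac{m_n}{\gamma_n(1+\omega_n)^3}.$$

The terms on the right decay geometrically below $n_\lambda$ and above $n_*$. We deduce

$$\boxed{\ P(\lambda)\asymp\sum_{n=n_\lambda}^{n_*}k_n^{\,d-2/3}\qquad(|\lambda|\le c_0R^{1/2}).\ }\tag{17}$$

Let $H=\Phi(0)$ be the limit of $M^{-1}\sum_{\lambda_i>0}\lambda_i$. Let $\mathcal D$ be the limit of $M^{-1}$ times the Lyapunov dimension, which is the positive zero of $S$. Property 1 gives $\mathcal N(c_0R^{1/2})\ge cm_{n_*}$, so $H\ge c\Gamma_{n_*}$ and $\mathcal D\ge cm_{n_*}$. In particular the model is chaotic. Conversely, $x_n^2\le4\rho_n$ gives $\mathcal F_0\le\sum m_n(C\gamma_n-\nu k_n^2)\rho_n$, and therefore

$$S(\kappa)\le C\Gamma_{n_*}-\gamma_{n_*}\Big(\kappa-\sum_{n\le n_*}m_n\Big)_+.$$

It follows that

$$H\asymp R^{1/2+3d/4},\qquad cm_{n_*}\le\mathcal D\le\sum_{n\le n_*}m_n+Cm_{n_*}.\tag{18}$$

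We can also locate each exponent in wavenumber space. Add a small damping $\delta$ to shell $n$ of the linearized equations alone. The derivation of (13) is unchanged, except that $b_n$ increases by $m_n\delta/2$. At fixed $\mathcal N$, the exponent then moves at the rate $d\lambda/d\delta=-\pi_n$, where $\pi_n=-m_nz_n'/(2P)$. These weights sum to one, and property 4 gives

$$\pi_n^2\le\frac{Cm_n}{\gamma_n(1+\omega_n)^3P(\lambda)}.\tag{19}$$

This measures localization by response, rather than by the squared components of Lyapunov vectors used in [4].

Now let $d=0$. To compare with the GOY model, which has two real modes per shell, we put $\Lambda(j)=\lim_M\lambda_{\lceil jM/2\rceil}$, $D=2\mathcal D$ and $j_0=2\mathcal N(0)$. Thus $2\mathcal N(\Lambda(j))=j$. Summing properties 2 and 3 over the shells gives

$$2\mathcal N(\lambda)=n_*-n_\lambda\operatorname{sgn}\lambda+O(1),\tag{20}$$

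and (17) becomes $P\asymp1/(1+|\lambda|)$. For $\lambda<0$ we have

$$S(\mathcal N(\lambda))=H-\int_\lambda^0|\mu|P(\mu)\,d\mu\ge H-C|\lambda|.$$

This is still positive at $\lambda=-cR^{1/2}$ for small $c$. Together with (18) and (20), it shows that

$$D=\tfrac32\log_2R+O(1),\qquad j_0=D/2+O(1).$$

Inverting (20), and using $P\le C$ near zero, we conclude that

$$\begin{aligned}\Lambda(j)/H&\asymp2^{-2j/3}&&\text{for }C\le j\le j_0-1,\\-\Lambda(j)/H&\asymp2^{-2(D-j)/3}&&\text{for }j_0+1\le j\le D-C.\end{aligned}\tag{21}$$

By (19), $|\pi_n|\le C2^{-|n-n_\lambda|/3}$. The $j$th exponent is therefore localized at the shell $|j-D/2|+O(1)$, which is the correspondence postulated in [4].

Deep in the inertial range the formula can be sharpened. Let $\lambda=\pm q^{\ell+\tau}$, where $\tau$ converges and the integers $\ell$ and $n_*-\ell$ tend to infinity. Let $\zeta$ be a limit point of $(\pm z_{\ell+n})_{n\in\mathbb Z}$. By (14), $\zeta$ maximizes, against changes of finitely many coordinates, the infinite chain (10) with

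$$J_n=\tfrac14Y_\infty q^n,\qquad K_n=\tfrac18Y_\infty q^{n-1},\qquad b_n=\tfrac12q^\tau.$$

The chain is the same for both signs, because the terms in braces in (10) are even in $z$. Property 2 gives $\zeta_n=O(q^{-n})$.

There is only one such maximizer $\zeta(\tau)$. If there were two, we could replace each by their mean on $|n|\le L$. By strict concavity, the average gain would be at least a fixed positive amount. The two boundary bonds would cost only $O(q^{-L})$, a contradiction for large $L$.

We may pass to the limit in $j-j_0=\sum_n[z_n(\lambda)-z_n(0)]$ by dominated convergence. For $n<\ell$, property 3 controls $z_n(\lambda)\pm1$, and property 2 gives $\sum_{n<\ell}|z_n(0)|\to0$. For $n\ge\ell$, the bound $z_n'^2\le CP/\gamma_n$ gives $|z_n(\lambda)-z_n(0)|\le C(|\lambda|/\gamma_n)^{1/2}$. Hence

$$|j-j_0|=\ell+\Psi(\tau)+o(1),\qquad\Psi(\tau)=-\sum_{n<0}(1+\zeta_n)-\sum_{n\ge0}\zeta_n.$$

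Uniqueness gives $\zeta_{n+1}(\tau+1)=\zeta_n(\tau)$, so $\Psi(\tau+1)=\Psi(\tau)+1$. By (17), $\Psi$ is increasing and bi-Lipschitz. The function $A(s)=q^{\Psi^{-1}(s)-s}$ is therefore positive and continuous, with period one, and

$$\boxed{\ \Lambda(j_0\mp s)=\pm A(s)\,2^{2s/3}\,[1+o(1)]\qquad(s\to\infty,\ n_*-s\to\infty).\ }\tag{22}$$

Exponents one unit of $j$ apart thus have exactly the limiting ratio $2^{2/3}$. The positive and negative branches share the same amplitude $A$, which does not depend on the viscosity.

We close with the implications for Navier-Stokes turbulence. With $k^d$ modes per octave, the eddy counting of [4] predicts $P(\lambda)\sim|\lambda|^{3d/2-1}$. Formula (17) gives instead, for $|\lambda|\le c_0R^{1/2}$,

$$P(\lambda)\asymp\begin{cases}(1+|\lambda|)^{3d/2-1}&\text{for }d<2/3,\\ \log\big[R^{1/2}/(1+|\lambda|)\big]&\text{for }d=2/3,\\ R^{3d/4-1/2}&\text{for }d>2/3.\end{cases}\tag{23}$$

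In this model the counting argument is therefore correct precisely when $d<2/3$. For $d=3$ we obtain

$$P(\lambda)\asymp R^{7/4},\qquad H\asymp R^{11/4},\qquad\mathcal D\asymp R^{9/4}.\tag{24}$$

The distribution is regular at null exponent, as conjectured in [4]. However, the number of exponents between $0$ and $\lambda$ is proportional to $\lambda$, not to $\lambda^{9/2}$. The reason appears in (19), which now gives $|\pi_n|\le C2^{-5|n-n_*|/6}$ throughout this range of $\lambda$. *In three dimensions the exponents near zero belong to the dissipation scale, not to the large eddies.* Each shell contributes a whole band of exponents extending through zero, and the many modes of the smallest eddies dominate the density.

These conclusions are consistent with the simulations of [6], which found a finite density at zero, an entropy growing like $R^{2.65}$ and a number of positive exponents growing like $R^{2.35}$. The limit $M\to\infty$ suppresses fluctuations of the shell energies, so our formulae contain no intermittency corrections. Their size at finite $M$ remains to be determined.
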